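# Opening and closing of the momentum entanglement gap of one-dimensional disordered fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically when the entanglement spectrum between the left and right movers of a disordered Fermi sea has a gap around 1/2. For the random $n$-mer models we prove that the gap is bounded by the transmission amplitude of every finite segment, so that it vanishes away from the metallic resonances. At a resonance we prove that it is open at weak disorder, for every configuration. We then show that it closes strictly before the localization transition. In the random dimer model it vanishes for $|\epsilon|\ge1.84$, although the resonance survives up to $|\epsilon|=2$. For the half-filled Aubry–André model we prove that the gap is open at weak potential and closed throughout the localized phase.

## I. Introduction

Generic disorder localizes fermions on a line. Well-known exceptions are the random dimer model and its $n$-mer generalizations, which have transparent resonant energies [1,2], and the quasiperiodic Aubry–André chain [3]. These models are a natural testing ground for entanglement diagnostics of localization.

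One such diagnostic separates left movers from right movers. In Ref. [4] the resulting entanglement modes were found to avoid 1/2 when the Fermi energy is resonant. In Ref. [5] the modes were seen to reach 1/2 at the critical disorder of the dimer and Aubry–André models, and their accumulation there was proposed as a signature of the transition. Later work considered long-range correlated disorder [6], interactions [7], quenches [8], and other momentum-space measures [9]. To our knowledge, the evidence for the criterion has remained numerical or heuristic. Rigorous entanglement results for the dimer model, such as Ref. [10], concern spatial cuts.

In this article we treat the criterion in the thermodynamic limit. We prove that at weak disorder the gap singles out the resonances exactly. We also prove that the closing of the gap does *not* coincide with the localization transition of the $n$-mer models. Rare configurations, containing reflectors nested over many length scales, close it while the system is still metallic.

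Section II defines the gap and settles when a finite ring has a mode exactly at 1/2. Section III contains the results for the $n$-mer and Aubry–André models. Two technical steps are carried out in the Appendices.

## II. Quantifying the momentum entanglement gap

### A. Single-particle entanglement spectrum

We consider the Hamiltonian
$$H=-(S+S^\dagger)+V,\qquad (Sf)_m=f_{m+1},$$
on the infinite chain, with $V$ real and bounded. Let $P$ project onto energies below the Fermi energy $E$. Let $Q$ project onto the right movers $e^{iqm}$, $0<q<\pi$, and set $J=2Q-1$.

The single-particle entanglement spectrum is the spectrum of $\mathcal C=QPQ$ on the range of $Q$ [11]. We define
$$g=2\,\mathrm{dist}(\tfrac12,\mathrm{spec}\,\mathcal C),\qquad R=\|[P,J]\|.$$
Since $QP(1-Q)PQ=\mathcal C-\mathcal C^2$, we have
$$g^2+R^2=1. \tag{1}$$

This definition matches calculations on large rings. For a stationary ergodic potential, $E$ is almost surely not an eigenvalue. The ring projectors, seen from sites far from the seam, then converge strongly to $P$ and $Q$. The averaged moments of the ring spectrum therefore converge to those of a distribution whose support is the almost sure spectrum of $\mathcal C$. Thus $g=0$ means that every neighborhood of 1/2 holds a positive fraction of the modes. If $g>0$, the fraction inside the gap tends to zero.

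### B. Passing to limits

We will repeatedly use a form of the Trotter–Kurtz approximation argument [12].

**Lemma 1.** *Let $A_\nu$ and $A$ be self-adjoint, possibly on different spaces, with negative spectral projectors $P_\nu$ and $P$. Let $\iota_\nu$ be uniformly bounded linear maps with $\|\iota_\nu\psi\|\to\|\psi\|$. Suppose that for each $\psi$ in a core of $A$ there are $\psi_\nu$ with*
$$\|\psi_\nu-\iota_\nu\psi\|+\|A_\nu\psi_\nu-\iota_\nu A\psi\|\to0.$$
*Then $\|P_\nu\iota_\nu\psi-\iota_\nu P\psi\|\to0$ for all $\psi\perp\ker A$. If also $\ker A=0$ and $J_\nu\iota_\nu-\iota_\nu J\to0$ strongly, for unitaries $J_\nu,J$, then $\|[P,J]\|\le\liminf\|[P_\nu,J_\nu]\|$.*

*Proof.* Consider the functions $f\in C_0(\mathbb R)$ for which $f(A_\nu)\iota_\nu-\iota_\nu f(A)\to0$ strongly. They form a closed algebra. By hypothesis it contains $(x\pm i)^{-1}$, so it is all of $C_0(\mathbb R)$.

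If $f$ vanishes near zero, applying this to $f$ and to $f1_{(-\infty,0)}$ proves the first claim for $\psi=f(A)\xi$. Such vectors are dense in $(\ker A)^\perp$. The second claim follows from $[P_\nu,J_\nu]\iota_\nu\psi-\iota_\nu[P,J]\psi\to0$. ∎

### C. Modes exactly at 1/2

Ref. [5] explained an even–odd effect in the modes at 1/2 by a weak-disorder argument. The effect is exact at any disorder strength. We use antiperiodic boundary conditions, so that no momentum lies on the cut.

**Proposition 2.** *Take an antiperiodic ring with an even number $N$ of sites and any real potential. Fill the lowest $N_f$ levels with real orbitals. The number of modes exactly at 1/2 is zero for even $N_f$ and one for odd $N_f$.*

*Proof.* Let $U$ be the $N\times N_f$ matrix of filled orbitals. Modes at 1/2 correspond to the kernel of $U^TJU$. Summing over momenta gives $J=-2iX/N$, where $X_{lm}=1/\sin[\pi(m-l)/N]$ for odd $m-l$ and $X_{lm}=0$ otherwise.

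For even $N_f$, the minor summation formula [13] gives
$$\mathrm{Pf}(U^TXU)=\sum_{|\Gamma|=N_f}\det U_\Gamma\;\mathrm{Pf}X_\Gamma .$$
The minors $\det U_\Gamma$ are the ground-state amplitudes. The boundary sign cancels the fermionic sign $(-1)^{N_f-1}$, so by the Perron–Frobenius theorem they are nonzero and share one sign.

The Pfaffian of $X_\Gamma$ vanishes unless $\Gamma$ has equally many even and odd sites. In that case Cauchy's determinant formula gives
$$\mathrm{Pf}X_\Gamma=\prod_{l<m\in\Gamma}\big(\sin[\pi(m-l)/N]\big)^{(-1)^{m-l}}>0 .$$
Hence $U^TXU$ is invertible.

For odd $N_f$, this antisymmetric matrix is singular. It contains the invertible block for $N_f-1$ particles, so its kernel is one-dimensional. ∎

For even $N_f$, the gap can therefore close only as $N\to\infty$.

## III. Effect of disorder on the entanglement gap

### A. Correlated disorder potential

#### 1. The random $n$-mer models

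The potential is a stationary concatenation of independent blocks of two kinds, each with positive probability. One block consists of $n$ sites of type $a$, with $V=0$. The other is a single site of type $b$, with $V=\epsilon\ne0$. A *word* is a finite sequence of blocks.

The energy spectrum is the union of the bands $[-2,2]$ and $[\epsilon-2,\epsilon+2]$. The resonant energies are $E=-2\cos(\pi j/n)$, $1\le j<n$. We call a resonance *metallic* if $|E-\epsilon|<2$ [2].

Embed a word $w$ in a clean lead of either type, with $E=V_{\rm lead}-2\cos k$ and $0<k<\pi$. On each side, write a solution as $\psi_1\cos km+\psi_2\sin km$. Here $m$ counts only lead sites, and $m=0$ is the first one after the word.

The two coefficient vectors are related by a matrix $M_w\in SL_2(\mathbb R)$, which is the transfer matrix of $w$ in a fixed basis. If its singular values are $e^{\pm\ell_w}$, with $\ell_w\ge0$, the transmission and reflection amplitudes satisfy
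$$|t_w|=1/\cosh\ell_w,\qquad |r_w|=\tanh\ell_w .$$

**Theorem 3.** *Let $E$ lie in the interior of at least one band. The following hold almost surely.*

*(i) We have $g\le|t_w|$ for every word. Consequently $g=0$ unless $E$ is a metallic resonance.*

*(ii) At a metallic resonance,*
$$\frac{|\epsilon|}{\sqrt{4-E^2+\epsilon^2}}\le\sqrt{1-g^2}\le C_n|\epsilon|,$$
*where $C_n$ depends only on $n$. The upper bound holds for every configuration.*

*(iii) At a metallic resonance, $g=0$ as soon as one word in $a$-type leads has $|t_w|<1/\cosh(\pi/2)$. This happens near both ends of the metallic range of $\epsilon$. For the dimer model at $E=0$, the gap vanishes for all $|\epsilon|\ge1.84$.*

Parts (i) and (iii) rest on a continuum limit. Let $\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Consider the Dirac operator $\mathcal D=\Omega\,\partial_x$ on $L^2(\mathbb R,\mathbb C^2)$, with finitely many matching conditions
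$$\psi(x_j^+)=M_j\psi(x_j^-),\qquad M_j\in SL_2(\mathbb R).$$
It is self-adjoint and has no kernel. Define $R(\mathcal D)$ using its negative spectral projector and $J=\sigma^2=i\Omega$.

**Lemma 4.** *Almost surely $R\ge R(\mathcal D)$ in each of two cases:*

*(a) there is one matching point, with matrix $M_w$;*

*(b) $E$ is resonant, the leads are of type $a$, and every $M_j$ is a limit of word matrices.*

The proof is in Appendix A.

#### 2. Transmission bounds the gap

Take one matching point, at $x=0$. In the eigenbasis of $\sigma^2$, combine right and left movers into $\Psi(x)=(\psi_R(x),\psi_L(-x))$. Then $\mathcal D=-i\partial_x$, and the matching condition reads $\Psi(0^+)=\mathsf S\Psi(0^-)$. Here $\mathsf S$ is the unitary scattering matrix, whose off-diagonal entries have modulus $|r_w|$.

Multiplying $\Psi$ by $\mathsf S^\dagger$ for $x>0$ removes the matching condition. Then $P$ is the scalar projector $\Pi$ onto negative frequencies, and
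$$[P,J]=[\Pi,1_{x>0}]\otimes(\mathsf S^\dagger\sigma^3\mathsf S-\sigma^3).$$
The first factor has norm 1/2, because the kernel $1/(x+x')$ on the half-line has norm $\pi$. The second has norm $2|r_w|$. Thus $R(\mathcal D)=|r_w|$, and Lemma 4 with Eq. (1) gives $g\le|t_w|$. Scattering data play a similar role for spatial entanglement across a defect [14] and for differences of spectral projectors [15].

It follows that $g>0$ requires the word matrices to be bounded. Their closure is then a compact group, and so fixes a point of the upper half-plane. The one-site transfer matrices
$$T=\begin{pmatrix}V-E&-1\\1&0\end{pmatrix}$$
act there by $z\mapsto V-E-1/z$.

The matrix $T_b$ has a fixed point only if $\epsilon-E=2\cos\kappa$ with $0<\kappa<\pi$, and that point is $e^{i\kappa}$. Unless $T_a^n=\pm1$, the only possible fixed point of $T_a^n$ is that of $T_a$, which is different because $\epsilon\neq0$. Hence $T_a^n=\pm1$, and $E$ is a metallic resonance. This proves (i).

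A single $b$ site in $a$-type leads has $|r|=|\epsilon|/\sqrt{4-E^2+\epsilon^2}$. This gives the lower bound in (ii).

#### 3. The gap at weak disorder

There is no energy gap at $E$, so ordinary perturbation theory does not control $P$. The following deterministic criterion, proved in Appendix B, takes its place.

**Proposition 5.** *Fix $0<k<\pi$. Suppose that $Hu=Eu$ has a nowhere vanishing solution with $|u_{m+1}/u_m-e^{ik}|\le\delta$ for all $m$. Then $R\le C_k\delta$.*

Let $E=-2\cos k$ be a metallic resonance. Both blocks fix $e^{i\kappa}$, so there is a solution whose ratio $u_{m+1}/u_m$ equals $e^{i\kappa}=e^{ik}+O(\epsilon)$ at the end of every block. Inside an $n$-mer, the ratio undergoes at most $n$ applications of a fixed Möbius map that fixes $e^{ik}$. Thus $\delta=O(\epsilon)$ for small $\epsilon$, uniformly in the configuration. Since $R\le1$ always, this proves (ii).

In particular, every mode obeys $\zeta(1-\zeta)\le C_n^2\epsilon^2/4$. The entanglement entropy per site at resonance is therefore $O(\epsilon^2\ln(1/|\epsilon|))$.

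#### 4. Closing of the gap inside the metallic phase

At a metallic resonance the transmission amplitudes are bounded away from zero, so part (i) cannot close the gap. We instead build an approximate mode at 1/2 by repeated refinement. Inserting oscillations on widely separated scales is a classical device [16], and it was recently used to disprove Kenig's spectral radius conjecture [17]. Here a single refinement can be solved exactly.

Write $D_\eta=\mathrm{diag}(e^\eta,e^{-\eta})$. A *medium* is a pair of real step functions $\eta(x)$ and $s(x)>0$, with finitely many steps. It defines
$$A=h^{-1}\Omega\,\partial_x,\qquad h=sD_\eta^2,$$
acting in $L^2(h\,dx)$ on spinors $\phi$ in the Sobolev space $H^1$.

In terms of $\psi=D_\eta\phi$ and the length element $s\,dx$, this is a Dirac operator $\mathcal D$. A jump $\Delta\eta$ has matching matrix $D_{\Delta\eta}$. The matrix $\sigma^3$ anticommutes with $A$, so $\sigma^3P\sigma^3=1-P$.

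We use trial states $\psi=p(x)\mathbf e$, with $p$ real and $\mathbf e=(1,1)^T/\sqrt2$. We call $\int_I p^2s\,dx$ the *mass* of a set $I$, and $d=\|(1-P)\psi\|$ the *defect*. Because $\sigma^2\mathbf e=-i\sigma^3\mathbf e$, we have $\|PJ\psi\|=d$. Therefore $\|[P,J]\psi\|\ge\|P\psi\|-d\ge\|\psi\|-2d$, that is,
$$R(\mathcal D)\ge1-2d/\|\psi\|. \tag{2}$$
Our aim is to increase the mass without increasing the defect.

**Lemma 6.** *Let $(s,\eta)=(s_0,\eta_0)$ on a bounded interval $I$, and let $\delta>0$. One can change $s,\eta,p$ on $I$ alone so that $\eta$ takes there only the values $\eta_0\pm\delta$. Up to arbitrarily small errors, the defect is unchanged, and each of the two values carries $\frac12\cosh2\delta$ times the previous mass of $I$.*

*Proof.* By approximation we may assume that $p|_I$ is smooth and vanishes near the endpoints. Put $\lambda=\cosh2\delta$ and $\varsigma(x)=\mathrm{sgn}\sin\pi x$. On $I$ set
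$$s_\nu=s_0/\lambda,\qquad\eta_\nu(x)=\eta_0+\delta\,\varsigma(\nu x).$$
Then $h_\nu\to h$ weakly as $\nu\to\infty$.

Lemma 1 applies with $\iota_\nu\phi=\phi$. Indeed, for $\phi\in C_c^\infty$ we can take
$$\phi_\nu=\phi+\chi\,\Omega^{-1}\int_{-\infty}^x(h_\nu-h)A\phi,$$
where $\chi$ is a fixed cutoff equal to one on $I$. The integral tends to zero uniformly, and $A_\nu\phi_\nu=A\phi+o(1)$.

Now introduce the periodic spinors
$$\beta_j(x)=e^{j\pi x\Omega}D_{\delta\varsigma(x)}\mathbf e,\qquad j\ge0 .$$
In the variable $\psi$, the state $\iota_\nu(p\mathbf e)$ equals $p(x)\beta_0(\nu x)$ on $I$ and is unchanged elsewhere. By Lemma 1, its component outside the Fermi sea has norm tending to $d$.

At integer $x$ we have $e^{j\pi x\Omega}=\pm1$, so $\beta_j(\nu x)$ satisfies the matching conditions inside $I$. It solves the Dirac equation there at energy $-\lambda\pi j\nu/s_0$. Multiplying it by $1_Ip$ produces an error of order one in that equation. Hence, for each $j\ge1$,
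$$\|(1-P_\nu)\,1_Ip\,\beta_j(\nu\,\cdot)\|=O(1/\nu). \tag{3}$$

We use these negative-energy states to restore the direction $\mathbf e$. Define $\vartheta\in(0,\pi/4)$ by $\tan\vartheta=\tanh\delta$. Then
$$D_{\delta\varsigma}\mathbf e=\sqrt\lambda\,e^{-\vartheta\varsigma\Omega}\mathbf e,\qquad\cos2\vartheta=1/\lambda .$$
Consider the function
$$f(\omega)=\Big(\frac{1+\omega}{1-\omega}\Big)^{2\vartheta/\pi}=\sum_{j\ge0}f_j\omega^j .$$
Its coefficients are real, $f_0=1$, and $\sum f_j^2<\infty$ because $2\vartheta/\pi<1/2$. At $\omega=e^{i\pi x}$ its argument is $\vartheta\varsigma(x)$. Since $\Omega^2=-1$, it follows that
$$\sum_{j\ge0}f_j\beta_j(x)=\sqrt\lambda\,|f(e^{i\pi x})|\,\mathbf e$$
in the mean square over a period.

Choose $p_\nu=\sqrt\lambda\,|f(e^{i\pi\nu x})|\,p$ on $I$. The tails of the series are small uniformly in $\nu$, so Eq. (3) shows that the new defect tends to $d$.

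The circle average of $f^2$ is $f(0)^2=1$, so that of $|f|^2$ is $1/\cos2\vartheta=\lambda$. Also $|f(e^{i\pi x})|$ is even in $x$. The mass on each of the sets $\varsigma(\nu x)=\pm1$ therefore tends to $\frac\lambda2\int_Ip^2s_0\,dx$. ∎

We now prove (iii). The hypothesis is $\ell=\ell_w>\pi/2$. Choose a power of two $K$ so large that
$$\cosh(2\ell/K)\cos(\pi/K)=1+\frac{4\ell^2-\pi^2}{2K^2}+O(K^{-4})>1. \tag{4}$$
Start with $s=1$, with $\eta=\ell/2$ on $[0,1]$ and $\eta=0$ elsewhere, and with a trial state of unit mass supported in $[0,1]$. Its defect is at most one.

In each round, apply Lemma 6 with $\delta=\ell/K$ to every interval on which $0<\eta<\ell$. Let $\mu_i$ be the mass of the set where $\eta=i\ell/K$. A round multiplies
$$\sum_{i=0}^{K}\mu_i\sin(\pi i/K)$$
by the factor in Eq. (4), up to errors as small as we wish. After enough rounds the total mass is arbitrarily large.

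Next apply Lemma 6 with $\delta=\min(\eta,\ell-\eta)$. This sends $\eta/\ell$ to $0$, to $1$, or to $2\eta/\ell$ modulo one, and it does not reduce the mass. After $\log_2K$ such rounds, only the values $\eta=0$ and $\eta=\ell$ remain.

The construction has finitely many steps, so the defect can be kept below two. By Eq. (2), media with these two values have $R(\mathcal D)$ arbitrarily close to one.

It remains to realize these media in the chain. Write $M_w=O_1D_\ell O_2$ with rotations $O_1,O_2$. Multiply $\psi$ by $O_2^{-1}$ where $\eta=0$ and by $O_1$ where $\eta=\ell$. This commutes with $J$ and turns the matching matrices into $M_w$ and $M_w^{-1}$. At a metallic resonance the word matrices lie in a compact group, so $M_w^{-1}$ is a limit of positive powers of $M_w$. Lemma 4(b) now gives $R=1$, that is, $g=0$.

The matrix $T_b^j$ has an entry $\sin j\kappa/\sin\kappa$, whose supremum over $j$ diverges as $\kappa\to0$ or $\pi$. The hypothesis therefore holds near both ends of the metallic range.

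For the dimer model at $E=0$ and $w=bbbb$, multiplying the four transfer matrices gives
$$\sinh\ell_w=\tfrac12\epsilon^2|\epsilon^2-2| .$$
For $|\epsilon|\ge1.84$ this exceeds $2.34$, whereas $\sinh(\pi/2)<2.31$. The range $|\epsilon|\ge2$ is covered by (i). This completes the proof of Theorem 3. ∎

### B. Quasiperiodic potential

#### 1. The Aubry–André model

We now take $V_m=W\cos2\pi(\theta+m\alpha)$ with $W>0$, at half filling, $E=0$. We assume that $\alpha$ is Diophantine, as the golden ratio is. The rotation number at $E=0$ is 1/4, which is then Diophantine with respect to $\alpha$.

We use two known facts about this situation. For $W<2$, the transfer matrices are analytically conjugate to a constant rotation [18,19]. As $W\to0$, the conjugacy can be chosen to tend uniformly to the identity [18,20].

For $W<2$ and phase $x$, there is consequently a zero-energy Bloch solution
$$u_m=e^{2\pi im\theta_0}F(x+m\alpha), \tag{5}$$
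with $F$ analytic and periodic. Its current $\mathrm{Im}(\bar u_mu_{m+1})$ is a nonzero constant. Moreover, it can be chosen so that $u_{m+1}/u_m\to i$ uniformly as $W\to0$.

#### 2. The gap in the two phases

**Theorem 7.** *For every $\theta$, we have $g\to1$ as $W\to0$, and $g=0$ for all $W>2$.*

*Proof.* The first statement follows from Proposition 5.

For $W>2$, take the solution (5) at the dual coupling $4/W$. By Aubry duality [3], the Fourier coefficients of $F$ form an eigenvector $\varphi$ of $H_{\theta_0}$, at coupling $W$, with eigenvalue zero. This eigenvalue is simple, so we may take $\varphi$ real and normalized.

Let $V'=\partial_\theta V$ at $\theta_0$. By Parseval's identity,
$$v=\langle\varphi,V'\varphi\rangle=-2\pi W\sum_m\varphi_m^2\sin2\pi(\theta_0+m\alpha)$$
is a nonzero multiple of the dual current. Thus $v\neq0$.

The vector $(V'-v)\varphi$ lies in the closure of the range of $H_{\theta_0}$. For any $\gamma>0$, choose $\xi$ with $\|H_{\theta_0}\xi+(V'-v)\varphi\|<\gamma$. Then
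$$\limsup_{y\to0}\|(H_{\theta_0+y}/y-v)(\varphi+y\xi)\|\le\gamma .$$
Hence $P_{\theta_0+y}\varphi$ tends to $\varphi$ from the side $yv<0$, and to zero from the other side.

With Lemma 1 on $\varphi^\perp$, the two one-sided strong limits of $P_{\theta_0+y}$ are $P_0=P_{\theta_0}$ and $P_1=P_0+|\varphi\rangle\langle\varphi|$. The orbit $\theta+m\alpha$ approaches $\theta_0$ from both sides, and $R$ is translation invariant. Therefore $R\ge\|[P_j,J]\|$ for $j=0,1$.

Suppose that $\|[P_0,J]\|<1$. Then $P_0JP_0$ is invertible on the range of $P_0$. Its Schur complement in $P_1JP_1$ is
$$\big\langle\varphi,\big[J-JP_0(P_0JP_0)^{-1}P_0J\big]\varphi\big\rangle .$$
This vanishes, because the operator in brackets is imaginary and antisymmetric while $\varphi$ is real. Thus $P_1JP_1$ has a kernel in the range of $P_1$, which forces $\|[P_1,J]\|=1$. In either case $R=1$. ∎

The last step is an instance of the mod 2 index of real skew-adjoint operators [21].

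## IV. Conclusions

We have shown that in the random $n$-mer models a momentum entanglement gap inside the bands certifies a metallic resonance, and that at weak disorder every resonance has one. The converse fails at stronger disorder. In the dimer model the gap first closes at a strength $|\epsilon|=\epsilon_*$ with $0<\epsilon_*\le1.84$, strictly inside the metallic phase.

The configurations used to close the gap involve many separated scales, and we have not estimated their weight. Our result is therefore compatible with the finite-size spectra of Refs. [4,5], and with a sharp change in the entropy at $|\epsilon|=2$.

We have not determined $\epsilon_*$, nor whether the Aubry–André gap stays open for all $W<2$. Interactions and the topological models of Ref. [5] are also not treated here.

## Appendix A: Continuum limit

We prove Lemma 4. Almost surely every word occurs in the chain. Any configuration made of finitely many words in a clean lead is then a pointwise limit of translates of $V$. Such a configuration does not have $E$ as an eigenvalue. By Lemma 1, its commutator norm is at most $R$.

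Suppose first that $M_j=M_{w_j}$. Number the lead sites consecutively by $m$, skipping the words. Insert $w_j$ just before the lead site $m_j$, where $m_j/L\to x_j$ and $km_j\in2\pi\mathbb Z$. In case (a) take $x_1=m_1=0$. In case (b) take each $m_j$ to be a multiple of $2n$, so that the leads consist of whole $n$-mers.

Let $H_L$ be the resulting Hamiltonian, and put $A_L=L(H_L-E)/(2\sin k)$. Define $\iota_L\psi$ to be zero on the words and
$$(\iota_L\psi)_m=\sqrt{2L}\int_{m/L}^{(m+1)/L}(\psi_1\cos km+\psi_2\sin km)\,dx$$
on the leads. These maps are uniformly bounded. They are asymptotically isometric because $0<k<\pi$.

As a core of $\mathcal D$, take the compactly supported, piecewise smooth spinors that satisfy the matching conditions and are constant on each side near each $x_j$. For such a spinor, set
$$u_m=\sqrt{2/L}\,\big[\psi_1(m/L)\cos km+\psi_2(m/L)\sin km\big],$$
with the jump moved from $x_j$ to $m_j/L$. Continue $u$ through each word as an exact solution at energy $E$.

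By the definition of $M_{w_j}$, the vector $(H_L-E)u$ vanishes on and near the words. Elsewhere, Taylor expansion gives
$$(A_Lu)_m=\sqrt{2/L}\,\big[-\psi_2'\cos km+\psi_1'\sin km\big]+O(L^{-3/2}),$$
on $O(L)$ sites. Hence $u=\iota_L\psi+o(1)$ and $A_Lu=\iota_L\mathcal D\psi+o(1)$ in norm.

Smooth spinors proportional to $(1,\pm i)^T$ and supported away from the $x_j$ are mapped to wave packets whose momenta concentrate at $\pm k$. By density, $J\iota_L-\iota_L\sigma^2\to0$ strongly. Lemma 1 now gives $R(\mathcal D)\le R$.

Finally, let the matching matrices converge. A core spinor can be adjusted to the nearby matching conditions by adding small smooth functions to the right of each $x_j$. Lemma 1, with $\iota$ the identity, extends the inequality to limits of word matrices. ∎

## Appendix B: Estimate of the commutator

We prove Proposition 5. The quadratic estimates below adapt the method of Coifman, McIntosh and Meyer [22], developed for Dirac operators in Ref. [23], to the lattice at the Fermi energy. Constants $C,c>0$ depend only on $k$.

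We may assume $\delta\le\frac12\sin k$, since $R\le1$. Write $z_m=u_{m+1}/u_m$ and
$$A=H-E=A_0+Z,\qquad A_0=2\cos k-S-S^\dagger .$$
Then $Z_m=z_m+1/z_{m-1}-2\cos k=O(\delta)$.

The current $|u_m|^2\,\mathrm{Im}\,z_m$ is constant, and we normalize it to one. Thus $u$ is bounded above and below, and $u,\bar u$ have Wronskian of modulus two. All transfer matrices at energy $E$ are therefore bounded by $C$, and $\ker A=0$.

Define
$$G_\tau=(1+i\tau A)^{-1}=\Phi_\tau-i\Theta_\tau,\qquad\Phi_\tau=(1+\tau^2A^2)^{-1},\qquad\Theta_\tau=\tau A\Phi_\tau .$$
The spectral theorem gives
$$\int_0^\infty\|\Theta_\tau\xi\|^2\frac{d\tau}\tau=\tfrac12\|\xi\|^2,\qquad \mathrm{sgn}A=\frac2\pi\int_0^\infty\Theta_\tau\frac{d\tau}\tau . \tag{B1}$$
The second integral converges strongly. Operator bounds below are uniform in the cutoffs of such integrals.

**Step 1: decay of the resolvent.** For $\tau\ge1$ we claim that
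$$|G_\tau(l,m)|\le\frac C\tau e^{-c|l-m|/\tau}. \tag{B2}$$
The same bound then holds for its real and imaginary parts, $\Phi_\tau$ and $-\Theta_\tau$.

By symmetry take $l\ge m$. Put $\gamma_l=G_\tau(l,m)$, $Y_l=\sum_{j>l}|\gamma_j|^2$ and $L=2\lceil\tau\rceil$. Beyond $m$, the sequence $\gamma$ solves the equation at energy $E+i/\tau$. By Gronwall's inequality, the transfer matrices at that energy are bounded over distances up to $L$. Hence
$$|\gamma_l|^2+|\gamma_{l+1}|^2\le\frac C\tau(Y_l-Y_{l+L}).$$

Summing $\mathrm{Im}[\bar\gamma_j(A\gamma)_j]=|\gamma_j|^2/\tau$ over $j>l$ gives $Y_l\le\tau|\gamma_l\gamma_{l+1}|$. Together these inequalities imply $Y_{l+L}\le(1-c)Y_l$.

Also $Y_m\le\|\gamma\|^2=\mathrm{Re}\,\gamma_m$, while $|\gamma_m|^2\le CY_m/\tau$. Thus $Y_m\le C/\tau$, and Eq. (B2) follows.

**Step 2: a quadratic estimate.** For every bounded tridiagonal $B$ we claim that
$$\int_0^\infty\|\Theta_\tau B\Phi_\tau\xi\|^2\frac{d\tau}\tau\le C\|B\|^2\|\xi\|^2. \tag{B3}$$
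The range $\tau\le1$ is immediate from $\|\Theta_\tau\|\le C\tau$.

For $\tau\ge1$, let $f=\Phi_\tau\xi$, so that $Af=\Theta_\tau\xi/\tau$. Fix a site $m$. Let $f^0=a_1u+a_2\bar u$ be the zero-energy solution that agrees with $f$ at $m$ and $m+1$. Boundedness of the transfer matrices gives
$$|a_1|+|a_2|\le C(|f_m|+|f_{m+1}|),\qquad|f_l-f^0_l|\le\frac C\tau\sum_{|j-m|\le|l-m|}|(\Theta_\tau\xi)_j| .$$
Write $(\mathcal A_\tau\xi)_m=\tau^{-1}\sum_le^{-c|l-m|/\tau}|\xi_l|$. These bounds and Eq. (B2) yield
$$|(\Theta_\tau Bf)_m|\le C\big(|(\Theta_\tau Bu)_m|+|(\Theta_\tau B\bar u)_m|\big)(\mathcal A_\tau\xi)_m+C\|B\|(\mathcal A_\tau\Theta_\tau\xi)_m .$$
The last term is controlled by Young's inequality and Eq. (B1).

For the other terms, let $b$ be any bounded sequence and $I$ an integer interval. Split $b$ into its parts inside and outside the tripled interval $3I$. Applying Eq. (B1) to the first part and Eq. (B2) to the second gives
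$$\sum_{m\in I}\int_1^{|I|}|(\Theta_\tau b)_m|^2\frac{d\tau}\tau\le C|I|\,\|b\|_\infty^2 .$$

Carleson's embedding theorem [24] states that if a measure on $\mathbb Z\times[1,\infty)$ gives mass at most $\Lambda|I|$ to each box $I\times[1,|I|]$, then the integral of $(\mathcal A_\tau\xi)_m^2$ is at most $C\Lambda\|\xi\|^2$. Taking $b=Bu$ and $b=B\bar u$ proves Eq. (B3).

**Step 3: commutators with the Fermi projector.** Let $\partial=\tau\,d/d\tau$, and drop the subscript $\tau$. As functions of $\tau A$,
$$\Theta=8\Theta^3+\partial^2\Theta,\qquad\partial\Phi=-2\Theta^2,\qquad|\partial\Theta|\le|\Theta| .$$
Integration by parts gives, up to boundary terms of norm $O(\|B\|)$,
$$\int\Theta B\Phi\,\frac{d\tau}\tau=8\int\Theta^2(\Theta B\Phi)\,\frac{d\tau}\tau+2\int(\partial\Theta)B\Theta^2\,\frac{d\tau}\tau .$$
By the Cauchy–Schwarz inequality and Eqs. (B1) and (B3), this has norm at most $C\|B\|$ for tridiagonal $B$. Taking adjoints gives the same bound for $\int\Phi B\Theta\,d\tau/\tau$.

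For bounded $X$, the resolvent identity gives
$$[\Theta,X]=\tau\big(\Phi[A,X]\Phi-\Theta[A,X]\Theta\big).$$
We need three cases.

- If $[A,X]=AB$ with $B$ tridiagonal, then $[\Theta,X]=\Theta B\Phi+\Phi B\Theta-B\Theta$.
- If $[A,X]=BA$ with $B$ tridiagonal, then $[\Theta,X]=\Theta B\Phi+\Phi B\Theta-\Theta B$.
- If $[A,X]=ABA$ with $B$ bounded, then $[\Theta,X]=\tau^{-1}\big(\Theta B\Theta-(1-\Phi)B(1-\Phi)\big)$, whose norm is at most $C\|B\|\min(\tau,1/\tau)$.

In each case Eq. (B1) gives
$$\|[P,X]\|\le C\|B\|. \tag{B4}$$

**Step 4: decomposition of $J$.** Define
$$(Mf)_m=\frac{f_{m+1}-(\mathrm{Re}\,z_m)f_m}{i\,\mathrm{Im}\,z_m},\qquad(M'f)_m=\frac{f_{m+1}}{i\,\mathrm{Im}\,z_{m+1}}-\frac{\mathrm{Re}\,z_{m-1}}{i\,\mathrm{Im}\,z_{m-1}}f_m .$$
Then $Mu=u$ and $M\bar u=-\bar u$.

In $((AM-M'A)f)_m$ the coefficients of $f_{m-1}$ and $f_{m+2}$ cancel. What remains involves only $f_m$ and $f_{m+1}$ and annihilates both $u$ and $\bar u$, so it vanishes. Hence
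$$[A,M]=(M'-M)A .$$
Both $M$ and $M'$ differ by $O(\delta)$ from $M_0=(S-\cos k)/(i\sin k)$.

As functions of momentum, $J$ and $M_0$ agree at $q=\pm k$. These are the simple zeros of $A_0$, and $J$ is constant near them. Choose $F_1=c_0+c_1S$ to agree with $(J-M_0)/A_0$ at these two points. Then
$$J=M_0+A_0F_1+A_0F_2A_0,$$
where $F_2$ is a bounded function of momentum. Consequently, in operator norm,
$$J=M+AF_1+AF_2A+O(\delta).$$

The commutators of $A$ with the three main terms are $(M'-M)A$, $A[Z,F_1]$ and $A[Z,F_2]A$. Each has one of the forms in Step 3, with $\|B\|\le C\delta$. Equation (B4) gives $R\le C\delta$. ∎
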